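\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{The sharp {\L}ojasiewicz exponent for the convergence of Nesterov's algorithm in smooth non-convex minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
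\maketitle

\noindent\textbf{Abstract.} We study Nesterov's accelerated gradient method, with inertial parameter tending to one, for a smooth non-convex objective function. We show that the Kurdyka--{\L}ojasiewicz convergence theory extends to this method exactly when the {\L}ojasiewicz exponent is smaller than $3/4$. Below this value, and for small stepsizes, bounded sequences of iterates have finite length and converge to a critical point, and we obtain convergence rates. For every exponent $\theta\ge3/4$ we construct a coercive function, whose critical points are all global minimizers, on which the iterates accumulate on a whole circle. This happens for an open set of starting points and for all small stepsizes. For the associated differential equation with vanishing damping $\alpha/t$, $\alpha>2$, the same failure occurs for every exponent $\theta\ge1/2$, hence even under the Polyak--{\L}ojasiewicz inequality.

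\section{Introduction}

In non-convex optimization the convergence of the iterates of an inertial method is usually derived from the Kurdyka--{\L}ojasiewicz (KL) inequality \cite{Lo,Ku} by the scheme of \cite{ABS}; see \cite{OCBP,BCL1,La,MFO}. These arguments need a fixed amount of friction at every step. They therefore exclude Nesterov's accelerated method \cite{Ne}, whose inertial parameter tends to one. In this paper we determine how much of the KL theory remains true for that method.

Let $g:\R^m\to\R$ be a smooth, possibly non-convex, function. To the problem $\inf_{x\in\R^m}g(x)$ we associate the algorithm
\begin{equation}\label{alg}
\left\{\begin{array}{l}
y_n=x_n+\beta_n(x_n-x_{n-1}),\\[2pt]
x_{n+1}=y_n-s\n g(y_n),
\end{array}\right.
\end{equation}
where $x_{-1},x_0\in\R^m$, $s>0$ and $\beta_n\in[0,1]$. The accelerated regime is $n(1-\beta_n)\to\alpha$. It contains the choice $\beta_n=\frac n{n+\alpha}$ and, with $\alpha=3$, Nesterov's original parameters. Its continuous counterpart \cite{SBC} is
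\begin{equation}\label{ode}
\ddot x(t)+\frac\alpha t\dot x(t)+\n g(x(t))=0,\qquad x(0)=x_0,\quad\dot x(0)=0.
\end{equation}

For convex $g$ with a minimizer, iterates and trajectories converge when $\alpha>3$ \cite{CD,ACPR} and when $\alpha=3$ \cite{JR,BFN}. Trajectories may escape to infinity when $\alpha<3$ \cite{Mo}, and may have infinite length when $\alpha=3$ \cite{Ry}.

For non-convex $g$ with $L_g$-Lipschitz gradient, L\'aszl\'o \cite{La} considered $\beta_n=\frac{\beta n}{n+\alpha}$ with $\beta<1$ and $s<2(1-\beta)/L_g$. He proved convergence when $g$ is bounded below and $g(x)+\frac12\|x-y\|^2$ has the KL property at $(x^*,x^*)$ for a cluster point $x^*$. His stepsize condition leaves no room for $\beta=1$, and he recorded the convergence of the trajectories of \eqref{ode} in the non-convex case as an open question. In continuous time, convergence under KL-type hypotheses is known for the damping $\gamma+\alpha/t$ with $\gamma>0$ \cite{BCL}, and for dampings that vanish much more slowly than $1/t$ \cite{HJ}; see \cite{CEG} for dimension one. The behaviour of \eqref{alg} near strict saddle points and local minima is studied in \cite{OW,DGB}, and local rates under the Polyak--{\L}ojasiewicz inequality are obtained in \cite{FY}.

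We prove two complementary results.

The first is positive (Theorem \ref{conv}). Suppose that $\n^3g$ is locally Lipschitz, the stepsize is small and $\liminf n(1-\beta_n)>1$. Then bounded iterates converge, provided the desingularizing function $\varphi$ in the KL inequality satisfies
\begin{equation}\label{int}
\int_0^{\tau_1}\sqrt\tau\,\varphi'(\tau)^2\,d\tau<+\infty\quad\text{for some }\tau_1>0.
\end{equation}
For a {\L}ojasiewicz exponent $\theta$ this means $\theta<3/4$. No restart, monotonicity test or analyticity is needed.

The second is negative (Theorem \ref{div}). For every $\alpha>2$ and every $\theta\ge3/4$ there is a function with the same smoothness and with {\L}ojasiewicz exponent $\theta$ on which \eqref{alg} fails to converge, for an open set of starting points and all small stepsizes. For \eqref{ode} convergence fails for every $\theta\ge1/2$. There is also a $C^\infty$ KL function on which both fail. Thus, within the class of KL functions, the question in \cite{La} has a negative answer, and the theorem of \cite{La} is false for $\beta=1$.

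The number $3/4$ has a simple origin. Evaluating the gradient at $y_n$ introduces a Hessian-driven damping \cite{SDJS,ALP}, and such a damping dissipates energy at the rate $\|\n g\|^2$ \cite{AABR,MFO}. Under the {\L}ojasiewicz inequality this produces the energy decay $n^{-1/(2\theta-1)}$, whose square root is summable exactly when $\theta<3/4$. The difficulty is that on a non-convex function the discretization errors may create energy. We control them by a modified energy, in the spirit of backward error analysis \cite{HLW}.

The counterexample recalls the classical spiral of \cite{PM}, but gradient curves of a KL function cannot spiral in that way. Instead, our trajectory runs along a thin helix wound around a spiral. The gradient along it is large, as the KL inequality demands, but it is almost entirely spent as centripetal force. Rotation was used in \cite{Ry} to produce infinite length in the convex case. Our stability argument is modelled on the energy--momentum method \cite{SLM}.

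The paper is organized as follows. Section 2 contains the convergence theorem and Section 3 the convergence rates. In Section 4 we construct the counterexamples and deduce the sharp threshold. The Appendix relates \eqref{alg} to \eqref{ode} on bounded time intervals.

\section{Convergence analysis}

\begin{definition}
A differentiable function $g$ has the \emph{KL property} at $\bar x$ if there are a neighborhood $U$ of $\bar x$ and a continuous concave function $\varphi:[0,\tau_0)\to[0,+\infty)$, with $\varphi(0)=0$ and with a continuous positive derivative on $(0,\tau_0)$, such that
\[
\varphi'(g(x)-g(\bar x))\,\|\n g(x)\|\ge1\qquad\text{for all }x\in U\text{ with }0<g(x)-g(\bar x)<\tau_0.
\]
We call $\varphi$ a \emph{desingularizing function}. If one can take $\varphi(\tau)=K\tau^{1-\theta}$, then $g$ has \emph{{\L}ojasiewicz exponent} $\theta$ at $\bar x$.
\end{definition}

We write $g\in C^{k,1}_{\rm loc}$ if $g\in C^k$ and $\n^kg$ is locally Lipschitz. For $g\in C^{3,1}_{\rm loc}$ and a closed ball $\cC$ of diameter $D>0$, let $L_j$ be the Lipschitz constant of $\n^jg$ on $\cC$, and put
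\[
L_\cC=\max\{L_1,\ L_2D,\ L_3D^2\}.
\]
The aim of this section is to prove the following theorem.

\begin{theorem}\label{conv}
There is an absolute constant $\e_0>0$ with the following property. Let $g\in C^{3,1}_{\rm loc}(\R^m)$, and let the sequences $(x_n)_{n\ge0}$, $(y_n)_{n\ge0}$ generated by \eqref{alg} lie in a closed ball $\cC$ with $sL_\cC\le\e_0$. Assume that $\liminf_{n\to\infty}n(1-\beta_n)>1$, and that at every cluster point of $(x_n)$ the function $g$ has the KL property with a desingularizing function satisfying \eqref{int}.

Then $\sum_n\|x_{n+1}-x_n\|<+\infty$, the sequence $(x_n)$ converges to a critical point $x^*$ of $g$, and $(g(x_n)-g(x^*))_+=o(n^{-2})$.
\end{theorem}

For coercive $g$ and $x_{-1}=x_0$, the hypotheses involving $\cC$ hold for all small $s$; see Proposition \ref{bounded}.

\subsection{A modified energy}

Let $x_c$ be the center of $\cC$. We put $f=sg$ and
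\[
p_n=\n f(y_n),\quad A_n=\n^2f(y_n),\quad u_n=x_{n+1}-x_n,\quad d_n=y_{n+1}-y_n,\quad\gamma_n=1-\beta_{n+1}.
\]
Then \eqref{alg} gives
\begin{equation}\label{rec}
d_n=(1-\gamma_n)u_n-p_n,\qquad u_{n+1}=(1-\gamma_n)u_n-p_{n+1}.
\end{equation}
Further, let
\begin{align*}
a_n&=\|p_n\|+\|p_{n+1}\|+\gamma_n\|u_n\|,\qquad e_n=a_n+\|u_n\|^2/D,\\
F_n&=f(y_n)+\tfrac12\la u_n,u_n+p_n\ra+\tfrac1{12}\big(\la A_nu_n,u_n\ra+\|p_n\|^2\big)-\tfrac16\la A_nu_n,p_n\ra,\\
R_n&=\|u_n\|^2\la u_n,y_n-x_c\ra/D^2 .
\end{align*}

\begin{lemma}\label{energy}
There are absolute constants $\e_0,\kappa,C>0$ such that, if $sL_\cC\le\e_0$, the energy $H_n=F_n-\kappa R_n$ has the following properties.
\begin{itemize}
\item[(i)] If $x_n,x_{n+1},y_n\in\cC$, then $\big|H_n-f(y_n)-\frac12\|u_n\|^2\big|\le\frac14\|u_n\|^2+C\|p_n\|^2$.
\item[(ii)] If also $x_{n+2},y_{n+1}\in\cC$, then
\begin{gather}
H_n-H_{n+1}\ge\gamma_n(1-\gamma_n)\|u_n\|^2+\tfrac\kappa4e_n^2,\label{decr}\\
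\big|H_n-f(y_n)-\tfrac12\|u_n\|^2\big|\le Ce_n(\|u_n\|+e_n).\label{comp}
\end{gather}
\end{itemize}
\end{lemma}

The idea of the proof is as follows. The terms of $F_n$ are chosen so that all discretization errors are of size $sL_\cC\,e_n^2$, while $F_n$ dissipates $a_n^2$. The missing dissipation $\|u_n\|^4/D^2$ is supplied by $R_n$. It expresses the fact that a point cannot keep moving inside a bounded set without accelerating.

\begin{proof}
Let $\e=sL_\cC\le\frac12$. All implied constants are absolute. We write $\Delta$ for the forward difference in $n$, and drop the index $n$ where no confusion can arise. In Steps I--III we work under the hypotheses of (ii).

\textbf{Step I.} The vectors $u_n,u_{n+1},d_n,p_n,p_{n+1}$ have norm at most $D$, so $a\le3D$. By \eqref{rec}, the vectors $d-u$, $\Delta u$ and $\Delta p$ have norm at most $a$. Hence
\begin{equation}\label{sq}
(\|u_n\|+\|u_{n+1}\|+\|d_n\|)^2/D=O(e).
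\end{equation}
Moreover $\|A_n\|,\|A_{n+1}\|\le\e$, $\|\Delta A\|\le\e\|d\|/D$ and $\Delta p=A_nd+O(\e\|d\|^2/D)$. Consequently,
\begin{equation}\label{Au}
\text{each of }A_nu_n,\ A_{n+1}u_n,\ A_{n+1}u_{n+1}\text{ equals }\Delta p+O(\e e).
\end{equation}

\textbf{Step II.} The corrected trapezoidal rule is exact for cubic polynomials. Applied to $f$ on the segment $[y_n,y_{n+1}]$, it gives
\[
f(y_{n+1})-f(y_n)=\tfrac12\la p_n+p_{n+1},d\ra-\tfrac1{12}\la(\Delta A)d,d\ra+O(\e\|d\|^4/D^2),
\]
and the remainder is $O(\e e^2)$ by \eqref{sq}. From \eqref{rec} we get the identity
\begin{align*}
\tfrac12\la p_n+p_{n+1},d\ra+\tfrac12\Delta\la u,u+p\ra
={}&-\big(\gamma-\tfrac{\gamma^2}2\big)\|u\|^2-\tfrac\gamma2\la p_n,u\ra\\
&-\tfrac34\|p_n\|^2-\tfrac14\|p_{n+1}\|^2+\tfrac14\|\Delta p\|^2 .
\end{align*}
Using \eqref{sq}, \eqref{Au} and $\Delta u=-\gamma u-p_{n+1}$, we obtain
\begin{align*}
\la(\Delta A)d,d\ra&=\la(\Delta A)u,u\ra+O(\e e^2)\\
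&=\Delta\la Au,u\ra-\la A_{n+1}(u_{n+1}+u_n),\Delta u\ra+O(\e e^2)\\
&=\Delta\big(\la Au,u\ra+\|p\|^2\big)+\|\Delta p\|^2+2\gamma\la\Delta p,u\ra+O(\e e^2),
\end{align*}
and also
\[
\Delta\la Au,p\ra=\la A_nu_n,\Delta p\ra+\la\Delta(Au),p_{n+1}\ra=\|\Delta p\|^2+O(\e e^2).
\]
In $\Delta F$ the coefficient of $\|\Delta p\|^2$ is therefore $\frac14-\frac1{12}-\frac16=0$, and
\[
\Delta F=-\big(\gamma-\tfrac{\gamma^2}2\big)\|u\|^2-\gamma\la\tfrac13p_n+\tfrac16p_{n+1},u\ra-\tfrac34\|p_n\|^2-\tfrac14\|p_{n+1}\|^2+O(\e e^2).
\]
By Young's inequality the mixed term is at most $\frac14\|p_n\|^2+\frac18\|p_{n+1}\|^2+\frac16\gamma^2\|u\|^2$. Thus
\begin{equation}\label{dF}
\Delta F\le-\gamma(1-\gamma)\|u\|^2-\tfrac1{24}a^2+O(\e e^2).
\end{equation}

\textbf{Step III.} By \eqref{sq},
\[
\Delta R=\frac{\|u\|^2\la u,d\ra+\la\Delta(\|u\|^2u),y_{n+1}-x_c\ra}{D^2}=\frac{\|u\|^4}{D^2}+O(ae)=e^2+O(ae).
\]
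Hence $\Delta R\ge\frac12e^2-C_1a^2$ with an absolute constant $C_1>0$. Take $\kappa=\min\{\frac18,\frac1{24C_1}\}$. Then \eqref{dF} gives \eqref{decr} once $\e_0$ is small enough.

\textbf{Step IV.} Estimate \eqref{comp} follows from $\|A_nu_n\|=O(e)$, which is a consequence of \eqref{Au}, and from $|R_n|\le\|u\|^3/D\le e\|u\|$. Statement (i) follows from $\|A_n\|\le\frac12$, $\kappa|R_n|\le\frac1{16}\|u\|^2$ and Young's inequality.
\end{proof}

\subsection{The convergence of the iterates}

The next lemma shows that at every step either the KL inequality or the vanishing friction forces the energy to decrease.

\begin{lemma}\label{alt}
Let $g\in C^{3,1}_{\rm loc}$ and let the iterates lie in $\cC$, with $sL_\cC\le\e_0$. Assume that $\alpha_0:=\liminf n(1-\beta_n)>0$ and that $g$ has the KL property at every cluster point of $(x_n)$. Then the cluster points are critical, and $g$ takes the same value $g^*$ at all of them. If we normalize $g^*=0$, then $H_n$ decreases to $0$ and the following statements hold.
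\begin{itemize}
\item[(i)] $f(x_{n+1})\le f(y_n)\le CH_n$ for all $n$, and $\sum_{n=N}^{2N-1}\|u_n\|\le CN\sqrt{H_N}$ for all large $N$.
\item[(ii)] For every $\lambda\in(0,\alpha_0)$ there are $c,\delta>0$ such that, for all large $n$ with $H_n>0$,
\[
H_n-H_{n+1}\ge\frac c{\varphi'(\delta H_n)^2}\qquad\text{or}\qquad H_n-H_{n+1}\ge\frac{2\lambda}nH_n .
\]
Here $\varphi$ is a finite sum of functions $\tau\mapsto\varphi_i(\tau/s)$, where the $\varphi_i$ are among the given desingularizing functions.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\cD_n=H_n-H_{n+1}$. By Lemma \ref{energy} the sequence $(H_n)$ is bounded and nonincreasing, so $e_n\to0$. Hence $u_n\to0$ and $p_n=y_n-x_{n+1}\to0$, and $f(y_n)\to\lim H_n$ by \eqref{comp}. This proves the assertions preceding (i), and shows that $(x_n)$ and $(y_n)$ have the same cluster points.

We cover the compact set of cluster points by finitely many KL neighborhoods and add the rescaled desingularizing functions, as in \cite{BST}. This gives $\varphi'(f(y_n))\|p_n\|\ge1$ for all large $n$ with $f(y_n)>0$.

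Let $0<\lambda<\lambda'<\alpha_0$. By \eqref{decr}, $\cD_n\ge(\gamma_n(1-\gamma_n)+\frac\kappa4\gamma_n^2)\|u_n\|^2$. Considering separately the cases $\gamma_n\le n^{-1/3}$ and $\gamma_n>n^{-1/3}$, we get
\begin{equation}\label{fric}
\cD_n\ge\frac{\lambda'}n\|u_n\|^2\qquad\text{for all large }n.
\end{equation}

(i) The first inequality is the descent lemma. By \eqref{comp} and \eqref{decr} we have $f(y_n)\le H_n+Ce_n^2\le CH_n$. By \eqref{fric}, $\sum_{n=N}^{2N-1}\|u_n\|^2\le2NH_N/\lambda'$, and the Cauchy--Schwarz inequality gives the last estimate.

(ii) Choose $\delta>0$ with $\lambda'(1-2\delta)\ge\lambda(1+\delta)$. By \eqref{comp} and \eqref{decr},
\[
H_n\le f(y_n)+\tfrac{1+\delta}2\|u_n\|^2+C_\delta\cD_n .
\]
If $f(y_n)\ge\delta H_n$, then $\cD_n\ge\frac\kappa4\|p_n\|^2\ge\frac\kappa4\varphi'(\delta H_n)^{-2}$, because $\varphi'$ is nonincreasing. If $C_\delta\cD_n\ge\delta H_n$, then the second alternative holds for large $n$. In the remaining case $\frac{1+\delta}2\|u_n\|^2\ge(1-2\delta)H_n$, and the second alternative follows from \eqref{fric}.
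\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
We normalize $g^*=0$. If $H_n=0$ for some $n$, the iterates are eventually constant by \eqref{decr}, so assume that $H_n>0$ for all $n$. We apply Lemma \ref{alt} with $1<\lambda<\alpha_0$. The function $\varphi$ satisfies \eqref{int}, so
\[
\Phi(h)=\int_0^h\sqrt\tau\,\varphi'(\delta\tau)^2\,d\tau
\]
is finite for small $h$. We claim that $W_n=n\sqrt{H_n}+\frac{3\lambda}{2c}\Phi(H_n)$ satisfies
\begin{equation}\label{W}
W_n-W_{n+1}\ge(\lambda-1)\sqrt{H_n}\qquad\text{for all large }n.
\end{equation}
In the first alternative of Lemma \ref{alt}(ii) we have
\[
\Phi(H_n)-\Phi(H_{n+1})\ge\tfrac23\varphi'(\delta H_n)^2\sqrt{H_n}\,(H_n-H_{n+1})\ge\tfrac{2c}3\sqrt{H_n},
\]
while $n\sqrt{H_n}$ increases by at most $\sqrt{H_n}$. In the second alternative $\sqrt{H_{n+1}}\le(1-\frac\lambda n)\sqrt{H_n}$, so $(n+1)\sqrt{H_{n+1}}\le(n+1-\lambda)\sqrt{H_n}$, while $\Phi(H_n)$ does not increase. This proves \eqref{W}.

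Hence $\sum\sqrt{H_n}<+\infty$. Since $(H_n)$ is nonincreasing, it follows that $H_n=o(n^{-2})$ and $\sum_j2^j\sqrt{H_{2^j}}<+\infty$. Lemma \ref{alt}(i) now gives the finite length and the estimate for the values.
\end{proof}

\begin{proposition}\label{bounded}
Let $g\in C^{3,1}_{\rm loc}$ be coercive and let $x_{-1}=x_0$. There are a closed ball $\cC$ and $s_0>0$, with $s_0L_\cC\le\e_0$, such that the iterates lie in $\cC$ for all $s\le s_0$ and all $(\beta_n)\subset[0,1]$.
\end{proposition}

\begin{proof}
Let the set $\{g\le g(x_0)+1\}$ lie in the ball of radius $r$ about $0$, and let $\cC$ be the concentric closed ball of radius $r+1$. We show by induction that, for small $s$, one has $x_n,x_{n+1},y_n\in\cC$ and $H_n\le H_0$. This is clear for $n=0$.

Assume it for $n$. Since $y_0=x_0$ and $u_0=-p_0$, Lemma \ref{energy}(i) gives
\[
sg(y_n)+\tfrac14\|u_n\|^2\le sg(x_0)+Cs^2,
\]
with $C$ independent of $n$ and $s$. Hence $\|y_n\|\le r$ and $\|u_n\|=O(\sqrt s)$. By \eqref{rec}, first $y_{n+1}$ and then $x_{n+2}=y_{n+1}-p_{n+1}$ lie within $O(\sqrt s)$ of $y_n$, so they belong to $\cC$. Now \eqref{decr} gives $H_{n+1}\le H_0$.
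\end{proof}

\section{Convergence rates via the {\L}ojasiewicz exponent}

The function values converge at a polynomial rate for every exponent, even when the iterates do not converge. For related rates for Hessian-damped dynamics under the Polyak--{\L}ojasiewicz inequality we refer to \cite{WP}.

\begin{theorem}\label{rates}
In the setting of Lemma \ref{alt}, assume that $g$ has {\L}ojasiewicz exponent $\theta\in[\frac12,1)$ at every cluster point. Let $0<\lambda<\alpha_0$ and $2\lambda(2\theta-1)\le1$. Then there is $C>0$ such that for all $n\ge1$:
\begin{itemize}
\item[(a)] $g(x_n)-g^*\le Cn^{-2\lambda}$ and $g(y_n)-g^*\le Cn^{-2\lambda}$;
\item[(b)] if $\lambda>1$, then $x_n\to x^*$ and $\|x_n-x^*\|\le Cn^{1-\lambda}$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{alt}(ii) now reads $H_n-H_{n+1}\ge\min\{cH_n^{2\theta-1},2\lambda/n\}H_n$ for large $n$. Put $K_n=n^{2\lambda}H_n$. There is $K>0$ such that the minimum equals $2\lambda/n$ whenever $n$ is large and $K_n\ge K$. In that case
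\[
K_{n+1}\le(1+1/n)^{2\lambda}(1-2\lambda/n)K_n\le K_n.
\]
If $K_n<K$, then $K_{n+1}\le2^{2\lambda}K$. Hence $(K_n)$ is bounded. Both statements follow from Lemma \ref{alt}(i), summed over dyadic blocks in the case of (b).
\end{proof}

\section{Non-convergence and the sharpness of the exponent}

We now show that the restriction $\theta<3/4$ cannot be relaxed.

\begin{theorem}\label{div}
Let $\alpha>2$, $\theta\in[\frac12,1)$ and $k=\lfloor\frac1{1-\theta}\rfloor-1$. There is a coercive function $g\in C^{k,1}_{\rm loc}(\R^5)$, with globally Lipschitz gradient and $\min g=0$, such that for some $c>0$
\begin{equation}\label{loj}
\|\n g(x)\|\ge c\min\{g(x)^\theta,g(x)^{1/2}\}\qquad\text{for all }x\in\R^5,
\end{equation}
and there are a nonempty open set $\cU\subset\R^5$ and a circle $\mathbb S\subset\R^5$ with the following properties.
\begin{itemize}
\item[(i)] For every $x_0\in\cU$ the solution of \eqref{ode} is bounded, and its set of cluster points is $\mathbb S$.
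\item[(ii)] Let $\theta\ge\frac34$, so that $k\ge3$, and let $\beta_n\in[0,1]$ satisfy $n(1-\beta_n)\to\alpha$. There is $s_0>0$ such that, for all $s\in(0,s_0]$ and all $x_{-1}=x_0\in\cU$, the sequence generated by \eqref{alg} is bounded and its set of cluster points is $\mathbb S$.
\end{itemize}
The conclusions of (i) and (ii) also hold for a coercive $C^\infty$ function with globally Lipschitz gradient, whose critical points are global minimizers, and which has the KL property at each of them with $\varphi(\tau)=K/\log(1/\tau)$.
\end{theorem}

The proof has three parts.
\begin{enumerate}
\item We prescribe a non-convergent trajectory. We then modify a simple function in a tube around it, so that the trajectory solves \eqref{ode} and no small gradients are created.
\item We show that the trajectory is stable under forces of size $\varkappa t^{-2}$, for a small $\varkappa>0$.
\item We show that for $\theta\ge3/4$ the discretization error of \eqref{alg} is such a force.
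\end{enumerate}
We write $a\asymp b$ if $a/b$ lies between two positive constants. All constants may depend on $\alpha$ and on the function $\ell$ introduced below.

\subsection{The construction of the objective function}

For $\sigma\ge-2$ let
\[
\ell(\sigma)=e^{-2(1-\theta)(\sigma+2)},\qquad\text{or, for the $C^\infty$ example,}\qquad\ell(\sigma)=(\sigma+4)^{-2}.
\]
In both cases $0<\ell\le1$, $\ell$ is integrable, $-\ell\le\ell'\le0$ and $|\ell^{(j)}|\le C_j\ell$. Put $v=e^{-\sigma}$ and $P=v^2/\ell$, and note that $v\le C\ell$.

We identify $\R^5$ with $\C\times\C\times\R$, write $x=(X,W,\zeta)$, and let $\mathbb S=\{(X,0,0):|X|=1\}$. Given $0<\e\le\eta\le1$, define the curve
\[
\Gamma(\sigma)=\big(e^{i\sigma},\ \eta\,\ell(\sigma)e^{i\Theta(\sigma)},\ Z(\sigma)\big),\qquad\Theta(\sigma)=\int_0^\sigma\frac1\ell,\qquad Z(\sigma)=\e\int_\sigma^\infty\ell .
\]
Let $B=B(\sigma)$ be the skew-symmetric operator $B(X,W,\zeta)=(iX,iW/\ell,0)$. A direct computation gives
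\begin{equation}\label{gam}
\Gamma'=\big(ie^{i\sigma},\eta(\ell'+i)e^{i\Theta},-\e\ell\big),\qquad\Gamma''-B\Gamma'=\big(0,\eta\ell''e^{i\Theta},-\e\ell'\big).
\end{equation}
Consequently, uniformly in $\eta$ and $\e$,
\begin{equation}\label{gam2}
\|\Gamma^{(j)}\|\le C_j\ell^{1-j}\ \ (j\ge1),\qquad\Gamma''=B\Gamma'+O(\ell),\qquad\Gamma'''=B^2\Gamma'+O(1/\ell).
\end{equation}

The prescribed trajectory is $x_*(t)=\Gamma(\sigma_*(t))$, where $\sigma_*(t)=\frac12\log(1+t^2)$. Along it we have $\dot\sigma_*^2=v^2-v^4$, $\ddot\sigma_*=2v^4-v^2$ and $\dot\sigma_*/t=v^2$. Hence $\dot x_*(0)=0$ and $\ddot x_*+\frac\alpha t\dot x_*+p(\sigma_*)=0$, where
\begin{equation}\label{p}
p(\sigma)=-(v^2-v^4)\Gamma''-\big((\alpha-1)v^2+2v^4\big)\Gamma' .
\end{equation}
We therefore look for a function with gradient $p$ along $\Gamma$. Its values along $\Gamma$ will be $G(\sigma)=-\int_\sigma^\infty\la p,\Gamma'\ra$.

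We have $\|\Gamma'\|^2=1+\eta^2(1+\ell'^2)+\e^2\ell^2$ and
\[
-G'=\tfrac12(v^2-v^4)(\|\Gamma'\|^2)'+\big((\alpha-1)v^2+2v^4\big)\|\Gamma'\|^2 .
\]
So, for every sufficiently small fixed $\eta$, and uniformly in $\e$,
\begin{equation}\label{G}
-G'\asymp G\asymp v^2,\quad|G^{(j)}|\le C_jv^2,\quad\|p\|\asymp P,\quad\|p^{(j)}\|\le C_jP\ell^{-j},\quad|p_\zeta|\le C\e P .
\end{equation}
Here $p_\zeta$ is the last component of $p$. The lower bound for $\|p\|$ follows from $G'=\la p,\Gamma'\ra$ for bounded $\sigma$, and from $\|\Gamma''\|\ge\eta/\ell-C$ for large $\sigma$.

Define $\Psi$ on $[0,Z(-2)]$ by $\Psi(0)=0$ and $\Psi(Z(\sigma))=G(\sigma)$. Extend it smoothly to larger arguments, with $\Psi'>0$ and with $\Psi(\zeta)=\zeta^2$ for large $\zeta$. Since $Z'=-\e\ell$, we have
\begin{equation}\label{Psi}
\Psi'(Z(\sigma))\asymp P/\e\ \text{ uniformly in }\e,\qquad|\Psi^{(j)}(Z(\sigma))|\le C_{j,\e}\,v^2\ell^{-j}.
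\end{equation}
The function that we shall modify is
\[
g_0(x)=\Psi(|\zeta|)+\Psi\big((\|(X,W)\|-3)_+\big).
\]

Let $\rho=\e/4$ and consider the open tube
\[
\cT=\big\{\Gamma(\sigma)+z:\ \sigma>-1,\ z=(re^{i\sigma},z_W,z_\zeta)\text{ with }r\in\R,\ \|z\|<\rho\,\ell(\sigma)\big\}.
\]
At a point of $\cT$, the number $\sigma$ is an argument of $X$. Moreover $Z(\sigma+\frac12)<\zeta<Z(\sigma-\frac12)$, because $1-e^{-1/2}>\frac14$. Hence $\sigma$ and $z$ are uniquely determined smooth functions of $x\in\cT$, and
\[
\n\sigma=\Big(\frac{ie^{i\sigma}}{1+r},0,0\Big),\qquad\la\n\sigma,z\ra=0 .
\]
On $\cT$ we have $g_0=\Psi(\zeta)$, and we regard $v,\ell,P,p,G,B$ as functions of $x$ through $\sigma$. For every smooth function $F(\sigma,z)$ of $\sigma$ and $z\in\R^5$, the chain rule gives
\begin{equation}\label{chain}
\n_xF=\n_zF+\big(\partial_\sigma F-\la\n_zF,\Gamma'\ra\big)\n\sigma .
\end{equation}

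\begin{proposition}\label{constr}
Let $\eta$ be sufficiently small, let $\Lambda\ge1$ and put $\Omega=\Lambda v/\ell$. There are $\e\in(0,\eta]$, $\rho_1\in(0,\rho)$ and a function $g$ with the regularity, coercivity and gradient inequality stated in Theorem \ref{div}, such that:
\begin{itemize}
\item[(i)] on $\cT$, $g$ is smooth, $g\asymp v^2$, $\|\n g\|\asymp P$ and $\|\n^jg\|\le C_jv^2\ell^{-j}$;
\item[(ii)] on the thinner tube $\cT_1=\{\sigma>-\frac12,\ \|z\|<\rho_1\ell\}$, $g$ coincides with
\[
g_2=G+\la p,z\ra+\tfrac12\Omega^2\|z\|^2+\tfrac12v^2\|Bz\|^2 .
\]
\end{itemize}
In particular $\n g(\Gamma(\sigma))=p(\sigma)$ for $\sigma\ge0$, so $x_*$ solves \eqref{ode} with $x_0=\Gamma(0)$.
\end{proposition}

\begin{proof}
\textbf{Step I.} We first obtain the correct gradient along $\Gamma$. In this step all constants are independent of $\e$.

Choose a smooth function $\mu(\sigma)$, equal to $1$ for $\sigma\le-\frac34$ and to $0$ for $\sigma\ge-\frac12$. Choose a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,+\infty)$. The function $\psi(q)=1-(1-q)\chi(q)$ is nondecreasing, equals $q$ for $q\le\frac14$, and equals $1$ for $q\ge\frac12$. On $\cT$ put
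\[
q=\frac{\|z\|^2}{(\rho\ell)^2}+\mu(\sigma)^2,\qquad g_1=G+\psi(q)\big(\Psi(\zeta)-G\big)+\chi(q)\la p,z\ra .
\]
Then $g_1=g_0$ where $q\ge\frac12$. Since $\Psi(\zeta)\asymp G\asymp v^2$ and $|\la p,z\ra|\le C\e v^2$, we have $g_1\asymp v^2$ for small $\e$. We claim that
\begin{equation}\label{low}
\|\n g_1\|\ge cP\quad\text{on }\cT .
\end{equation}

By \eqref{Psi} we have $\Psi'(\zeta)\asymp P/\e$ and $|\Psi(\zeta)-G|\le CP\|z\|/\e$ on $\cT$. Also $z_\zeta(\Psi(\zeta)-G)\ge0$. As $\sigma$ does not change in the direction of $\zeta$,
\begin{align*}
\partial_\zeta g_1&=\psi\Psi'+\chi p_\zeta+\frac{2z_\zeta}{(\rho\ell)^2}\Big(\psi'\cdot(\Psi-G)+\chi'\la p,z\ra\Big)\\
&\ge\big(c\,\psi(q)/\e-C\e-C|\chi'(q)|\big)P .
\end{align*}
For small $\e$ this proves \eqref{low} where $q\ge\frac14$.

Where $q\le\frac14$ we have $g_1=G+\la p,z\ra+q(\Psi-G)$. By \eqref{chain} and $G'=\la p,\Gamma'\ra$,
\[
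\n g_1=p+\la p',z\ra\n\sigma+q\n(\Psi-G)+(\Psi-G)\n q .
\]
Since $\|z\|\,\|\n q\|\le Cq$, in this region we have the two estimates
\[
\|\n g_1-p\|\le C(\e+q/\e)P,\qquad\partial_\zeta g_1\ge(cq/\e-C\e)P .
\]
Fix a small $c_1>0$ independent of $\e$. For small $\e$, the first estimate gives $\|\n g_1\|\ge\frac12\|p\|$ where $q\le c_1\e$. The second gives $\partial_\zeta g_1\ge\frac12cc_1P$ where $q\ge c_1\e$. This proves \eqref{low}, and we now fix $\e$.

\textbf{Step II.} From now on constants may depend on $\e$ and $\Lambda$. For $0<q_0\le\frac12$ put
\[
g=g_1+\chi(q/q_0)(g_2-g_1)\ \text{ on }\cT,\qquad g=g_0\ \text{ outside }\cT .
\]
Where $q\le\frac14$ we have $g_2-g_1=\frac12\Omega^2\|z\|^2+\frac12v^2\|Bz\|^2-q(\Psi-G)$. In that region
\[
|g_2-g_1|\le Cqv^2,\qquad\|\n(g_2-g_1)\|\le C\sqrt q\,P,\qquad\|\n q\|\le C\sqrt q/\ell .
\]
Therefore $|g-g_1|\le Cq_0v^2$ and $\|\n(g-g_1)\|\le C\sqrt{q_0}\,P$. If $q_0$ is small, the bounds $g\asymp v^2$ and $\|\n g\|\ge cP$ persist. The upper bounds on the derivatives follow from \eqref{gam2}, \eqref{G} and \eqref{Psi}. This proves (i), and (ii) holds with $\rho_1=\rho\sqrt{q_0}/2$.

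\textbf{Step III.} It remains to check the global properties. The function $g-g_0$ vanishes outside the set $\{q\le\frac12\}$, which is bounded, contained in $\cT$ and relatively closed in $\{\zeta>0\}$. Its derivatives of order $j$, like those of $\Psi$ near $0$, are $O(v^2\ell^{-j})$, and $\sigma\to\infty$ as $\zeta\downarrow0$.

For the first choice of $\ell$ we have $v^2\ell^{-j}\asymp e^{-2(1-j(1-\theta))\sigma}$. This tends to $0$ for $j\le k$ and is bounded for $j=k+1$. Hence $g\in C^{k,1}_{\rm loc}$. For the second choice $v^2\ell^{-j}\to0$ for all $j$, so $g\in C^\infty$. Coercivity and the global Lipschitz continuity of $\n g$ follow from the form of $g_0$.

For the first choice of $\ell$ we have $P\asymp(v^2)^\theta$. So \eqref{loj} holds on $\cT$ by (i), and $\Psi'\ge c\min\{\Psi^\theta,\Psi^{1/2}\}$ by \eqref{Psi}. The two summands of $g_0$ depend on different variables, and the larger one is at least $g_0/2$. Hence \eqref{loj} holds outside $\cT$ as well.

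For the second choice $P=v^2(\sigma+4)^2$. The same argument shows that $\n g\neq0$ where $g>0$, and that $\|\n g\|\ge c\,g\log^2(1/g)$ where $g$ is positive and small. This is the KL inequality with $\varphi(\tau)=K/\log(1/\tau)$.
\end{proof}

\subsection{A trapping region}

To a state $(t,x,\dot x)$ with $t>0$ and $x\in\cT_1$ we associate the deviations
\[
w=\dot x-v(\Gamma'+Bz),\qquad\nu=\la w,\n\sigma\ra,\qquad\delta=1-\frac1{tv},
\]
and the quantities $N\ge0$ and $\cL$ given by
\[
N^2=\frac{\|w\|^2+\Omega^2\|z\|^2}{v^2}+\alpha\delta^2,\qquad\cL=\frac12N^2+\frac\alpha2\,\frac{\la z,w\ra}v .
\]
Note that $\|w\|\le vN$, $\|z\|\le\ell N/\Lambda$ and $\|Bz\|\le N/\Lambda$. We take $\Lambda\ge2\alpha$, so that $\frac14N^2\le\cL\le N^2$.

\begin{lemma}\label{trap}
One can choose $\eta$ and $\Lambda$ in Proposition \ref{constr}, and then $0<N_0\le\rho_1/2$, $T_0\ge e$ and $\varkappa>0$, so that the open set
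\[
\cS=\{(t,x,\dot x):\ t>T_0,\ x\in\cT_1,\ \cL<N_0^2/4\}
\]
has the following property. Let $x(\cdot)$ be of class $C^1$ and piecewise $C^2$ on $[T,T']$. Suppose that its state at time $T$ lies in $\cS$, and that
\[
\xi:=\ddot x+\frac\alpha t\dot x+\n g(x)\quad\text{satisfies}\quad\|\xi(t)\|\le\varkappa t^{-2}\ \text{ on }[T,T'].
\]
Then its state lies in $\cS$ for all $t\in[T,T']$.
\end{lemma}

The equation for $w$ contains terms acting on the fast time scale $\ell/v$. The point of the proof is that they cancel in the derivative of $N^2$. What remains is a damped linear system on the time scale $t$, up to small errors.

\begin{proof}
We compute along the curve as long as $x\in\cT_1$ and $N\le1$. In Steps I and II the implied constants are independent of $\eta$, $\e$ and $\Lambda$. We put
\[
\e_*=\eta+\Lambda^{-1}+N+\ell,\qquad\mathcal R=\e_*N+\ell+\|\xi\|/v^2 .
\]
By \eqref{gam} we have $\Gamma'=\n\sigma+O(\eta+\ell)$. Also $\nu=O(vN)$.

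\textbf{Step I.} We derive the equations of motion. Since $\la\Gamma'+Bz,\n\sigma\ra=1$ and $1/t=v(1-\delta)$,
\begin{equation}\label{kin}
\dot\sigma=v+\nu,\qquad\dot z=w+vBz-\nu\Gamma',\qquad\dot\delta=-(1-\delta)(\nu+v\delta).
\end{equation}
By \eqref{chain} and Proposition \ref{constr}(ii),
\[
\n g=p+\Omega^2z-v^2B^2z+\Big(\la p'+v^2B^2\Gamma',z\ra-\Omega^2\la z,\Gamma'\ra+O(v^2N^2)\Big)\n\sigma .
\]
By \eqref{p} and \eqref{gam2} we have $p'+v^2B^2\Gamma'=O(v^2/\ell)$. Therefore
\begin{equation}\label{e1}
\n g=p+\Omega^2\big(z-\la z,\Gamma'\ra\n\sigma\big)-v^2B^2z+O(v^2\e_*N).
\end{equation}
Next, \eqref{kin} gives
\[
\frac d{dt}\big[v(\Gamma'+Bz)\big]=v(v+\nu)(\Gamma''-\Gamma')+\dot\sigma\,(vB)'z+vB(w+vBz-\nu\Gamma').
\]
Since $(vB)'=O(v/\ell)$ and $\Gamma''-B\Gamma'=O(\ell)$, this becomes
\begin{equation}\label{e2}
\frac d{dt}\big[v(\Gamma'+Bz)\big]=v^2(\Gamma''-\Gamma')-v\nu\Gamma'+vBw+v^2B^2z+O(v^2\e_*N).
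\end{equation}
Finally, using $v\le C\ell$ in \eqref{p},
\begin{equation}\label{e3}
\begin{aligned}
p+v^2(\Gamma''-\Gamma')&=-\alpha v^2\Gamma'+O(v^2\ell),\\
\frac\alpha t\dot x&=\alpha v^2(1-\delta)\Gamma'+\alpha vw+O(v^2\e_*N).
\end{aligned}
\end{equation}
We insert \eqref{e1}--\eqref{e3} into $\dot w=\xi-\frac\alpha t\dot x-\n g-\frac d{dt}[v(\Gamma'+Bz)]$. In the resulting term $v(\alpha v\delta+\nu)\Gamma'$ we replace $\Gamma'$ by $\n\sigma$, at the cost of $O(v^2\e_*N)$. We obtain
\begin{equation}\label{w}
\dot w=v(\alpha v\delta+\nu)\n\sigma-\alpha vw-vBw-\Omega^2\big(z-\la z,\Gamma'\ra\n\sigma\big)+O(v^2\mathcal R).
\end{equation}

\textbf{Step II.} We estimate $\dot\cL$. Since $B$ is skew-symmetric, \eqref{kin} and \eqref{w} give
\[
\la z,\dot z\ra=\la z,w\ra-\nu\la z,\Gamma'\ra
\]
and
\[
\la w,\dot w\ra+\Omega^2\la z,\dot z\ra=\alpha v^2\delta\nu+v\nu^2-\alpha v\|w\|^2+O(v^3N\mathcal R).
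\]
We have $\dot\sigma=v(1+O(N))$, $(v^{-2})'=2v^{-2}$ and $0\le(\Omega^2/v^2)'\le2\Omega^2/v^2$. Moreover $\alpha\delta\dot\delta=-\alpha\delta\nu-\alpha v\delta^2+O(vN^3)$. The terms in $\delta\nu$ cancel, and
\[
\frac1v\frac d{dt}\frac{N^2}2\le\frac{(1-\alpha)\|w\|^2+\nu^2+\Omega^2\|z\|^2}{v^2}-\alpha\delta^2+O(N\mathcal R).
\]
Using \eqref{kin} and \eqref{w} again, together with $\la z,\n\sigma\ra=0$ and $|\la Bz,w\ra|\le vN^2/\Lambda$, we find
\[
\frac1v\frac d{dt}\frac{\la z,w\ra}v=\frac{\|w\|^2-\nu^2-\Omega^2\|z\|^2}{v^2}+O(N\mathcal R).
\]
Consequently, with $c_0=\min\{\frac\alpha2-1,1\}>0$,
\begin{equation}\label{dL}
\frac{\dot\cL}v\le\Big(1-\frac\alpha2\Big)\frac{\|w\|^2+\nu^2+\Omega^2\|z\|^2}{v^2}-\alpha\delta^2+CN\mathcal R\le-c_0N^2+CN\mathcal R .
\end{equation}

\textbf{Step III.} With the constant $C$ of \eqref{dL}, choose $\eta$ and $\Lambda$ so that $C(\eta+\Lambda^{-1})\le c_0/4$, and construct $g$. Let $N_0=\min\{\rho_1/2,\,c_0/(4C)\}$.

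If $\cL\le N_0^2/4$, then $N\le N_0\le\frac12$, and hence
\begin{equation}\label{inS}
\|z\|\le\tfrac12\rho_1\ell,\qquad|\sigma-\log t|\le1,\qquad\|\dot x\|\le Cv .
\end{equation}
In particular, for $t>T_0\ge e$, the curve cannot leave $\cT_1$ before $\cL$ reaches the value $N_0^2/4$. For such states \eqref{dL} gives
\[
\dot\cL/v\le-\tfrac{c_0}2N^2+CN(2\ell+4\varkappa).
\]
If $T_0$ is large and $\varkappa$ is small, the right-hand side is negative whenever $N_0^2/8\le\cL\le N_0^2/4$. So $\cL$ never reaches $N_0^2/4$.
\end{proof}

\subsection{The behaviour of the trajectories and of the iterates}

\begin{proof}[Proof of Theorem \ref{div}]
Let $g$ and $\cS$ be as in Lemma \ref{trap}. Consider a curve whose state lies in $\cS$ for all large $t$. By \eqref{inS}, $\sigma(t)$ is continuous and tends to $+\infty$, and $x(t)=(e^{i\sigma(t)},0,0)+o(1)$. Such a curve is therefore bounded, and its set of cluster points is $\mathbb S$.

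(i) Along $x_*$ we have $z=0$, $w=(\dot\sigma_*-v)\Gamma'=O(v^3)$ and $\delta\to0$. So its state lies in $\cS$ at some time $T$. By Lemma \ref{limit} in the Appendix, the same is true for the solution of \eqref{ode} for every $x_0$ in the closure of a small open ball $\cU$ about $\Gamma(0)$. We conclude by Lemma \ref{trap} with $\xi=0$.

(ii) Put $h=\sqrt s$, $t_n=nh$, $\omega_n=(x_n-x_{n-1})/h$ and $\alpha_n=n(1-\beta_n)$. Let $\tilde x$ be the $C^1$ curve that is quadratic on each interval $[t_n,t_{n+1}]$ and satisfies
\begin{equation}\label{interp}
\tilde x(t_n)=\tfrac12(x_n+x_{n-1}),\qquad\dot{\tilde x}(t_n)=\omega_n .
\end{equation}
By \eqref{alg}, for $n\ge1$,
\begin{equation}\label{acc}
\ddot{\tilde x}=\frac{\omega_{n+1}-\omega_n}h=-\frac{\alpha_n}{t_n}\omega_n-\n g(y_n)\qquad\text{on }(t_n,t_{n+1}).
\end{equation}
Let $n_0=\lceil T/h\rceil$. By Lemma \ref{limit} and the compactness of $\overline\cU$, for all small $h$ and all $x_0\in\cU$ the state of $\tilde x$ at time $t_{n_0}$ lies in $\cS$.

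Suppose that the state at time $t_n$ lies in $\cS$ for some $n\ge n_0$. We evaluate $v$ and $\ell$ at $\tilde x(t_n)$. In what follows the constants do not depend on $n$, $h$ or $x_0$.

By \eqref{inS} we have $v\asymp1/t_n$ and $\|\omega_n\|\le Cv$, and a ball of radius $c\ell$ about $\tilde x(t_n)$ is contained in $\cT$. By Proposition \ref{constr}(i), on that ball
\[
\|\n g\|\le Cv^2/\ell,\qquad\|\n^2g\|\le Cv^2/\ell^2.
\]
Since $y_n-\tilde x(t_n)=(\frac12+\beta_n)h\omega_n$ and $v\le C\ell$, the point $y_n$ lies in the ball when $h$ is small. Then \eqref{acc} gives $\|\ddot{\tilde x}\|\le Cv^2/\ell\le Cv$ on $(t_n,t_{n+1})$. So on this interval $\|\tilde x(t)-y_n\|\le Chv$, and $\tilde x(t)$ lies in the ball as well. The force acting on $\tilde x$ is
\[
\xi(t)=\frac\alpha t\dot{\tilde x}(t)-\frac{\alpha_n}{t_n}\omega_n+\n g(\tilde x(t))-\n g(y_n),
\]
and the preceding bounds yield
\begin{equation}\label{key}
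t^2\|\xi(t)\|\le C\Big(|\alpha_n-\alpha|+h\,\frac v{\ell^2}\Big).
\end{equation}

For the first choice of $\ell$ we have $v/\ell^2\asymp e^{(3-4\theta)\sigma}$, which is bounded precisely when $\theta\ge3/4$. For the second choice $v/\ell^2$ is bounded too. Since $n\ge T/h$ and $\alpha_n\to\alpha$, the right-hand side of \eqref{key} is at most $\varkappa$ for all small $h$, uniformly in $n$.

By Lemma \ref{trap} the state stays in $\cS$ on $[t_n,t_{n+1}]$, and by induction it stays there for all $t\ge t_{n_0}$. Finally, $\|\tilde x(t)-x_n\|\le Ch/t_n$ on $[t_n,t_{n+1}]$, so $(x_n)$ and $\tilde x$ have the same cluster points.
\end{proof}

\begin{corollary}\label{sharp}
Let $\beta_n\in[0,1]$ satisfy $n(1-\beta_n)\to\alpha>2$, and let $\theta\in[\frac12,1)$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $\theta<3/4$.
\item[(b)] For every $m$, every coercive $g\in C^{3,1}_{\rm loc}(\R^m)$ with {\L}ojasiewicz exponent $\theta$ at each critical point, and every $x_{-1}=x_0$, the sequence generated by \eqref{alg} converges for all sufficiently small $s$.
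\end{itemize}
\end{corollary}

\begin{proof}
If (a) holds, then (b) follows from Proposition \ref{bounded} and Theorem \ref{conv}, since the cluster points are critical by Lemma \ref{energy}. If $\theta\ge3/4$, then (b) fails by Theorem \ref{div}(ii).
\end{proof}

\begin{remark}
Let $g$ be the function of Theorem \ref{div} with \eqref{loj}. By \cite[Theorem 3.6]{LP}, the regularization $g(x)+\frac12\|x-y\|^2$ inherits the {\L}ojasiewicz exponent $\theta$. So $g$ satisfies the hypotheses of \cite[Theorem 1]{La}, and the algorithm of \cite{La} converges on it for every $\beta<1$. For $\beta=1$ and $\theta\ge3/4$ it does not.
\end{remark}

\begin{remark}
For $\theta=1/2$, inequality \eqref{loj} is the global Polyak--{\L}ojasiewicz inequality. For $\theta=3/4$ the iterates in Theorem \ref{div}(ii) satisfy $g(x_n)\asymp n^{-2}$, so the rate in Theorem \ref{rates}(a) is attained. Proposition \ref{constr} uses only $\alpha>1$. Thus for $1<\alpha\le2$ it still provides the non-convergent solution $x_*$ of \eqref{ode}, without the assertion of stability.
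\end{remark}

\section{Conclusions}

For Nesterov's algorithm with small stepsizes and $\alpha>2$, on functions with locally Lipschitz third derivative, the {\L}ojasiewicz inequality guarantees convergence of the iterates if and only if its exponent is below $3/4$. For the continuous model on functions with Lipschitz gradient, no exponent $\theta\ge1/2$ guarantees convergence. In both cases the failure occurs on an open set of starting points, so a random initialization does not prevent it.

Our counterexamples are not analytic. They show that a convergence proof for analytic or semi-algebraic functions with exponent $\theta\ge3/4$ has to use more than the KL inequality. We have not determined the largest admissible stepsize in Theorem \ref{conv}, nor whether the threshold $3/4$ is sharp for the algorithm when $1<\alpha\le2$ or within the class of $C^\infty$ functions.

\appendix
\section{Appendix}
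\subsection{The algorithm and the differential equation on bounded time intervals}

The following approximation result is of the type introduced in \cite{SBC}. We include a proof because we need it for non-convex $g$ and for general inertial parameters.

\begin{lemma}\label{limit}
Let $\n g$ be globally Lipschitz and let $\alpha,T>0$. Then \eqref{ode} has a unique solution $x$, which depends continuously on $x_0$ in $C^1([0,T])$. If $\beta_n\in[0,1]$, $n(1-\beta_n)\to\alpha$ and $x_{-1}=x_0$, then the curve $\tilde x$ defined by \eqref{interp} converges to $x$ in $C^1([0,T])$ as $h=\sqrt s\to0$, uniformly for $x_0$ in bounded sets.
\end{lemma}

\begin{proof}
Problem \eqref{ode} is equivalent to
\begin{equation}\label{volt}
\dot x(t)=-\int_0^t(\tau/t)^\alpha\,\n g(x(\tau))\,d\tau,\qquad x(0)=x_0 .
\end{equation}
The kernel is bounded by $1$, so existence, uniqueness and continuous dependence follow from Picard iteration and Gronwall's inequality.

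For the algorithm we have $\omega_0=0$ and $\omega_{n+1}=\beta_n\omega_n-h\n g(y_n)$. Hence
\[
\omega_n=-h\sum_{j=0}^{n-1}\pi_{j,n}\n g(y_j),\qquad\pi_{j,n}=\prod_{i=j+1}^{n-1}\beta_i\in[0,1].
\]
Since $\n g$ has at most linear growth, the discrete Gronwall inequality bounds $x_n$, $y_n$ and $\omega_n$ for $nh\le T+1$, uniformly in $h\le1$. In particular $y_j=\tilde x(\tau)+O(h)$ for $\tau\in[t_j,t_{j+1}]$.

Fix $\tau_0>0$. Since $\log\beta_i=-(\alpha+o(1))/i$, we have $\pi_{j,n}-(j/n)^\alpha\to0$ as $h\to0$, uniformly for $\tau_0\le t_j<t_n\le T+1$. The indices with $t_j<\tau_0$ contribute $O(\tau_0+h)$ to the sum, and $\tau_0$ is arbitrary. So $\tilde x$ satisfies \eqref{volt} at the nodes up to an error that tends uniformly to $0$.

The same holds between the nodes, because $\dot{\tilde x}$ is affine there and the right-hand side of \eqref{volt} is Lipschitz in $t$. As $\tilde x(0)=x_0$, Gronwall's inequality completes the proof.
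\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ALP} C.D. Alecsa, S.C. L\'aszl\'o, T. Pin\c ta, An extension of the second order dynamical system that models Nesterov's convex gradient method, Appl. Math. Optim. 84 (2021), 1687--1716.
\bibitem{AABR} F. Alvarez, H. Attouch, J. Bolte, P. Redont, A second-order gradient-like dissipative dynamical system with Hessian-driven damping, J. Math. Pures Appl. 81 (2002), 747--779.
\bibitem{ABS} H. Attouch, J. Bolte, B.F. Svaiter, Convergence of descent methods for semi-algebraic and tame problems, Math. Program. 137 (2013), 91--129.
\bibitem{ACPR} H. Attouch, Z. Chbani, J. Peypouquet, P. Redont, Fast convergence of inertial dynamics and algorithms with asymptotic vanishing viscosity, Math. Program. 168 (2018), 123--175.
\bibitem{BST} J. Bolte, S. Sabach, M. Teboulle, Proximal alternating linearized minimization for nonconvex and nonsmooth problems, Math. Program. 146 (2014), 459--494.
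\bibitem{BCL1} R.I. Bo\c t, E.R. Csetnek, S.C. L\'aszl\'o, An inertial forward-backward algorithm for the minimization of the sum of two nonconvex functions, EURO J. Comput. Optim. 4 (2016), 3--25.
\bibitem{BCL} R.I. Bo\c t, E.R. Csetnek, S.C. L\'aszl\'o, A second-order dynamical approach with variable damping to nonconvex smooth minimization, Appl. Anal. 99 (2020), 361--378.
\bibitem{BFN} R.I. Bo\c t, J. Fadili, D.-K. Nguyen, The iterates of Nesterov's accelerated algorithm converge in the critical regimes, arXiv:2510.22715.
\bibitem{CEG} A. Cabot, H. Engler, S. Gadat, On the long time behavior of second order differential equations with asymptotically small dissipation, Trans. Amer. Math. Soc. 361 (2009), 5983--6017.
\bibitem{CD} A. Chambolle, C. Dossal, On the convergence of the iterates of the ``fast iterative shrinkage/thresholding algorithm'', J. Optim. Theory Appl. 166 (2015), 968--982.
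\bibitem{DGB} R. Dixit, M. G\"urb\"uzbalaban, W.U. Bajwa, Accelerated gradient methods for nonconvex optimization: escape trajectories from strict saddle points and convergence to local minima, arXiv:2307.07030.
\bibitem{FY} Z. Feng, H. Yuan, Optimal local linear convergence of Nesterov's accelerated gradient method for $C^2$ functions under the Polyak--{\L}ojasiewicz inequality, arXiv:2603.21516.
\bibitem{HLW} E. Hairer, C. Lubich, G. Wanner, Geometric Numerical Integration, 2nd ed., Springer, 2006.
\bibitem{HJ} A. Haraux, M.A. Jendoubi, Asymptotics for a second order differential equation with a linear, slowly time-decaying damping term, Evol. Equ. Control Theory 2 (2013), 461--470.
\bibitem{JR} U. Jang, E.K. Ryu, Point convergence of Nesterov's accelerated gradient method: an AI-assisted proof, arXiv:2510.23513.
\bibitem{Ku} K. Kurdyka, On gradients of functions definable in o-minimal structures, Ann. Inst. Fourier 48 (1998), 769--783.
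\bibitem{La} S.C. L\'aszl\'o, Convergence rates for an inertial algorithm of gradient type associated to a smooth non-convex minimization, Math. Program. 190 (2021), 285--329; arXiv:1811.09616.
\bibitem{LP} G. Li, T.K. Pong, Calculus of the exponent of Kurdyka--{\L}ojasiewicz inequality and its applications to linear convergence of first-order methods, Found. Comput. Math. 18 (2018), 1199--1232.
\bibitem{Lo} S. {\L}ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in: Les \'Equations aux D\'eriv\'ees Partielles, CNRS, Paris, 1963, 87--89.
\bibitem{MFO} R. Maulen-Soto, J. Fadili, P. Ochs, Inertial methods with viscous and Hessian driven damping for non-convex optimization, arXiv:2407.12518.
\bibitem{Mo} P. Morteza, The sharp damping threshold for point convergence of Nesterov flow, arXiv:2612.10225.
\bibitem{Ne} Y. Nesterov, A method of solving a convex programming problem with convergence rate $O(1/k^2)$, Dokl. Akad. Nauk SSSR 269 (1983), 543--547.
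\bibitem{OCBP} P. Ochs, Y. Chen, T. Brox, T. Pock, iPiano: inertial proximal algorithm for nonconvex optimization, SIAM J. Imaging Sci. 7 (2014), 1388--1419.
\bibitem{OW} M. O'Neill, S.J. Wright, Behavior of accelerated gradient methods near critical points of nonconvex functions, arXiv:1706.07993.
\bibitem{PM} J. Palis, W. de Melo, Geometric Theory of Dynamical Systems, Springer, 1982.
\bibitem{Ry} E.K. Ryu, Nesterov flow may travel infinitely long to converge to a minimizer, arXiv:2604.06651.
\bibitem{SDJS} B. Shi, S.S. Du, M.I. Jordan, W.J. Su, Understanding the acceleration phenomenon via high-resolution differential equations, Math. Program. 195 (2022), 79--148.
\bibitem{SLM} J.C. Simo, D. Lewis, J.E. Marsden, Stability of relative equilibria. Part I: The reduced energy-momentum method, Arch. Rational Mech. Anal. 115 (1991), 15--59.
\bibitem{SBC} W. Su, S. Boyd, E.J. Cand\`es, A differential equation for modeling Nesterov's accelerated gradient method: theory and insights, J. Mach. Learn. Res. 17(153) (2016), 1--43.
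\bibitem{WP} Z. Wang, J. Peypouquet, Fast convex optimization via inertial systems with asymptotically vanishing viscosity and Hessian-driven damping, arXiv:2506.21730.
\end{thebibliography}

\end{document}
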